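\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\hh}{\mathbb H}
\newcommand{\pp}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sG}{\mathcal G}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large\bf Apollonian Circle Packings: Almost Primes}

\bigskip
(Claude. Autonomous unpublished manuscript)

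\bigskip
{\bf ABSTRACT}
\end{center}

A bounded primitive integral Apollonian packing has on the order of $T^\alpha$ circles of curvature at most $T$, where $\alpha=1.3056\ldots$. Conjecturally, on the order of $T^\alpha/\log T$ of them have prime curvature. We show that $\gg T^\alpha/\log T$ of these circles have a curvature with at most six prime factors, and that six may be replaced by three if Selberg's eigenvalue conjecture holds over $\qq(i)$. We also show unconditionally that $\gg T^\alpha/\log T$ pairs of tangent circles have curvatures whose sum is at most $T$ and is a prime or a product of two primes. The results follow from two theorems of Bombieri--Vinogradov type with a power saving. The level of distribution is $T^{0.173}$ for curvatures, and $T^{\alpha/2-\epsilon}$ for sums of tangent curvatures. Neither level depends on the size of the spectral gap of the Apollonian group.

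\bigskip
\noindent Keywords: Apollonian packings, thin groups, level of distribution, almost primes

\section{Introduction}

Start with four mutually tangent circles of curvatures $-1,2,2,3$, and keep inscribing circles in the gaps. The positive curvatures, listed with repetition, are
\[
2,\ 2,\ 3,\ 3,\ 6,\ 6,\ 6,\ 6,\ 11,\ 11,\ 11,\ 11,\ 14,\ \dots
\]
Make a second list by adding the two curvatures at each point of tangency. It begins $1,1,2,2,4,5,\dots$, and all its members are sums of two squares. Both lists contain primes, and one would like to know how often.

The same lists can be made for any bounded Apollonian packing $\sP$ whose curvatures are integers with no common factor. We fix such a packing throughout. Graham, Lagarias, Mallows, Wilks and Yan \cite{GLMWY} began the systematic study of these curvatures, counted both with and without multiplicity. Here they are always counted with multiplicity. By Kontorovich and Oh \cite{KO}, the number of circles of curvature at most $T$ is asymptotic to a constant times $T^\alpha$, where
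\[
\alpha=1.3056867\ldots
\]
is the Hausdorff dimension of the residual set; the digits are rigorous \cite{VW}. Fuchs and Sanden \cite{FS} conjectured a prime number theorem, according to which the number with prime curvature has order $T^\alpha/\log T$. We do not prove this conjecture. We obtain lower bounds of the conjectured order for integers with few prime factors.

In \S2 we attach a pair of Gaussian integers to each gap of the packing. Both lists are then values of simple functions on a free semigroup in $SL(2,\zz[i])$.

In \S3 we study the sizes of words in this semigroup, and the intersections of circles modulo an integer.

In \S4 we show that an orbit of the semigroup is spread almost evenly over the projective line modulo a rational integer $r$, once its size exceeds an explicit power of $r$. The proof repeatedly compares the semigroup with the whole of $SL(2,\zz[i])$.

In \S5 we prove that the members of the two lists up to $T$ are divisible by $q$ with the expected frequency, on average over squarefree $q\le T^\theta$. For curvatures this holds for every $\theta<\theta_1$, and for sums for every $\theta<\theta_2$, where
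\begin{equation}\label{levels}
\frac1{\theta_1}=1+\frac1\alpha+\frac{2-\alpha}{2(\alpha-1-\vartheta)},\qquad \theta_2=\frac\alpha2=0.6528\ldots.
\end{equation}
Here $\vartheta$ measures progress towards Selberg's eigenvalue conjecture over $\qq(i)$. The known value $\vartheta=7/32$ gives $\theta_1=0.1736\ldots$, and the conjectured value $\vartheta=0$ gives $\theta_1=0.3446\ldots$. The level $T^{\theta_2}$ is the square root of the number of terms.

In \S6 we deduce the main result, Theorem~\ref{main}. There are $\gg T^\alpha/\log T$ circles of curvature at most $T$ whose curvature has at most six prime factors, or three under Selberg's conjecture. There are $\gg T^\alpha/\log T$ tangent pairs whose sum is at most $T$ and has at most two prime factors. For sums this is as far as the parity obstruction allows a sieve to go on divisibility information alone.

In \S7 we list some problems that remain.

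There is a large literature on the arithmetic of these packings. Sarnak \cite{Sa} proved that infinitely many curvatures are prime. Bourgain and Kontorovich \cite{BK1} proved that almost every integer allowed by congruences is a curvature, and Haag, Kertzer, Rickards and Stange \cite{HKRS} showed that there can be infinitely many exceptions. The circles constructed in \cite{Sa} and \cite{BK1} are fewer than $T^\alpha$ by a power of $T$. For the full set of circles, the closest earlier results are those of Kontorovich and Oh \cite{KO} and Lee and Oh \cite{LO}, which use the affine sieve of Bourgain, Gamburd and Sarnak \cite{BGS}. They give the upper bound $O(T^\alpha/\log T)$ for primes, and a lower bound of the same order for integers with at most $R$ prime factors, where $R$ depends on an unspecified spectral gap. We use \cite{LO} only for moduli below an arbitrarily small power of $T$.

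Several ideas below come from other settings. Bourgain and Kontorovich \cite{BK2} obtained levels of distribution independent of the spectral gap for thin groups of nearly maximal critical exponent. From them we take the use of multilinear forms, and the enlargement of a thin sum after an application of Cauchy's inequality. Averaging over moduli by counting the divisors of a nonzero determinant is the idea of Gallagher's larger sieve \cite{Ga}. The scheme of \S4, which goes from injectivity through a decrease of the $\ell^2$ norm to the large dimension of a representation, follows Bourgain and Gamburd \cite{BG}; its last step is due to Sarnak and Xue \cite{SX}.

\paragraph{Notation.} We write $|\cdot|$ for the Euclidean norm of a complex vector or matrix, and call $h(\gamma)=|\gamma|^2$ the \emph{height} of a matrix. For a function on a finite set, $\|\cdot\|$ is the $\ell^2$ norm for counting measure. The letter $p$ denotes a rational prime, $\fp$ a prime ideal of $\zz[i]$, and $\tau$ the divisor function. Given a small $\epsilon>0$ we put $H=T^\epsilon$, and write $A\lesssim B$ for $A\ll H^CB$ with $C$ independent of $\epsilon$. Moduli and heights in such estimates are at most a fixed power of $T$, so logarithms and divisor functions are $\lesssim1$. Implied constants may depend on $\sP$ and on fixed exponents, including $\epsilon$.

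\section{Gaps and Gaussian Integers}

The root quadruple of $\sP$ leaves four curvilinear triangles. Inscribing a circle in a triangle leaves three smaller ones, and we call all the triangles that arise in this way \emph{gaps}. Let a gap be bounded by circles of curvatures $a,b,c$, and let its inscribed circle have curvature $d$. By the Descartes equation, $m=(d-a-b-c)/2$ is an integer and
\begin{equation}\label{desc}
(a+b)(a+c)=m^2+a^2 .
\end{equation}
Since $\sP$ is bounded, the sum of two tangent curvatures is a positive integer. The following parametrization is well known; see \cite{Sa} and Kocik \cite{Ko}. A Gaussian vector is \emph{primitive} if its entries are coprime.

\begin{lemma}\label{spinor}
There is a primitive row vector $x=(z,w)\in\zz[i]^2$ with
\begin{equation}\label{spin}
|z|^2=a+b,\qquad |w|^2=a+c,\qquad z\bar w=m+ia .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{desc}, the Hermitian matrix with diagonal $a+b,\ a+c$ and upper right entry $m+ia$ is positive semidefinite of rank one. As $\zz[i]$ is a principal ideal domain, it equals $t\,x^T\bar x$ with $x$ primitive and $t$ a positive rational. The entries of $x^T\bar x$ generate the unit ideal, so $t$ is an integer. It divides $a,b,c,m$, hence also $d$, and so $t=1$.
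\end{proof}

We call $x$ a \emph{spinor} of the gap. For any $x=(z,w)$ put
\[
m(x)=\re(z\bar w),\qquad I(x)=\im(z\bar w),\qquad F(x)=|z+w|^2-I(x).
\]
For a spinor we have $F(x)=d$ and $|z-iw|^2=b+c$. Consider the parabolic matrices
\[
A_1=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad
A_2=\begin{bmatrix}1&0\\1&1\end{bmatrix},\qquad
A_3=\begin{bmatrix}1+i&1\\1&1-i\end{bmatrix}
\]
in $\Gamma=SL(2,\zz[i])$. Substitution in \eqref{spin} shows that $xA_1,xA_2,xA_3$ are spinors of the three smaller gaps $(a,b,d)$, $(a,d,c)$, $(d,b,c)$. In particular $F(x)=I(xA_3)$. In each case $m$ increases by the sum of the two curvatures that are kept. The three new sums $a+d$, $b+d$, $c+d$ are the numbers $|xy|^2$, where $y$ runs over the set of columns
\[
Y=\{(1,1)^T,\ (1+i,1)^T,\ (1,1-i)^T\}.
\]
Note that $m(y^T)>0$ for $y\in Y$.

Since $m$ increases by at least $1$ at each step, there is a generation in which every gap has $m>0$. Choose one spinor for each gap of that generation, and call the resulting finite set $X$. Let $\Sigma$ be the set of words in $A_1,A_2,A_3$, including the empty word. We have proved the following.

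\begin{theorem}\label{param}
Apart from finitely many terms, and counting multiplicity, the curvatures of $\sP$ are the numbers $F(x\gamma)$, and the sums of tangent curvatures are the numbers $|x\gamma y|^2$, where $x\in X$, $\gamma\in\Sigma$, $y\in Y$.
\end{theorem}

\section{The Growth of Words}

Represent a column $(s,t)^T$ by the point $s/t$ of the Riemann sphere, and a row $x=(z,w)$ by its \emph{kernel} $-w/z$. Then $|xy|/(|x||y|)$ is a constant multiple of the chordal distance between the two points. The kernel of $x\gamma$ is the image of the kernel of $x$ under $\gamma^{-1}$.

Let $D$ and $D^-$ be the closed right and left half-planes, each including $\infty$. We have $m(x)>0$ exactly when the kernel of $x$ is outside $D$. The discs $D_j=A_jD$ are the half-plane $\re\zeta\ge1$ and the discs with diameters $[0,1]$ and $[i,1+i]$. They lie in $D$, have disjoint interiors, and meet $D^-$ only at $\infty$, $0$ and $i$, respectively. The discs $D_j^-=A_j^{-1}D^-$ are their mirror images in the imaginary axis. Thus
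\begin{equation}\label{disjoint}
D_j^-\cap D_k=\emptyset\qquad\text{for } j\ne k .
\end{equation}
Transposition permutes $A_1,A_2,A_3$. A \emph{run} in a word is a maximal block of equal letters.

\begin{lemma}\label{geom}
Let $x\in X$, $y\in Y$ and $\gamma,\gamma'\in\Sigma$.

{\rm(i)} $h(\gamma)\asymp|x\gamma|^2\asymp|\gamma y|^2\asymp|x\gamma y|^2\asymp F(x\gamma)$.

{\rm(ii)} If the last letter of $\gamma$ is not the first letter of $\gamma'$, then $h(\gamma\gamma')\gg h(\gamma)h(\gamma')$.

{\rm(iii)} If $\gamma\neq\gamma'$ as words, then $\det(x\gamma,x\gamma')\ne0$ and $\det(\gamma y,\gamma'y)\ne0$.

{\rm(iv)} The word $\gamma$ has $O(\log h(\gamma))$ runs.
\end{lemma}

\begin{proof}
(i) The kernel of $x$ is at a positive distance from $D$, so $|xv|\gg|v|$ for columns $v$ in $D$. Applying this to the columns of $\gamma$ and to $\gamma y$ gives $|x\gamma|\gg|\gamma|$ and $|x\gamma y|\gg|\gamma y|$. The first inequality, with $y^T$ and $\gamma^T$ in place of $x$ and $\gamma$, gives $|\gamma y|\gg|\gamma|$. The reverse inequalities are trivial. Finally $\frac12|x'|^2\le F(x')\le3|x'|^2$ whenever $m(x')\ge0$.

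(ii) By \eqref{disjoint} we have $|x\gamma\gamma'y|\gg|x\gamma||\gamma'y|$. Now use (i).

(iii) If $\gamma$ ends in $A_j$, the kernel of $x\gamma$ is interior to $D_j^-$. So if $x\gamma$ and $x\gamma'$ are proportional, we can cancel last letters until one word is empty. Then $x$ is proportional to $x\gamma''$ for a nonempty word $\gamma''$. Both rows are primitive, so they differ by a unit and have the same value of $m$. But each letter adds one of $|z|^2$, $|w|^2$, $|z-iw|^2$ to $m$, and these are positive when $m>0$. The assertion for columns follows by transposing.

(iv) Suppose a letter keeps $a$ and $b$, so that $m$ becomes $m'=m+a+b$. If the next letter is different, it adds $a+d$ or $b+d$. We have $a+d=(a+b)+(a+c)+2m\ge m'$, and likewise $b+d\ge m'$. So $m$ at least doubles at each change of letter, while $m(x\gamma)\ll h(\gamma)$.
\end{proof}

By (iii) distinct words are distinct matrices. By (i) and the circle count of \cite{KO},
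\begin{equation}\label{growth}
\#\{\gamma\in\Sigma:h(\gamma)\le Z\}\ll Z^\alpha .
\end{equation}

\begin{defi}
A word is \emph{regular} if none of its runs is longer than $H$. The set of regular words of height at most $Z$ is denoted $\sG(Z)$.
\end{defi}

\begin{lemma}\label{regular}
{\rm(i)} There are $O(T^\alpha/H)$ irregular words of height $O(T)$.

{\rm(ii)} If $\gamma_1\gamma_2$ is regular, then $h(\gamma_1)h(\gamma_2)\lesssim h(\gamma_1\gamma_2)$.

{\rm(iii)} For $Z\ge2$ and $L\ge1$ there is $L'\lesssim L$ with $\sG(ZL)\subset\sG(Z)\,\sG(L')$.
\end{lemma}

\begin{proof}
(i) If $\gamma=\gamma_1A_j^k\gamma_2$ and $A_j^k$ is a run, then $h(\gamma)\gg k^2h(\gamma_1)h(\gamma_2)$ by Lemma~\ref{geom}(ii). By \eqref{growth} the number of words in question is $\ll\sum_{k>H}(T/k^2)^\alpha\log T\ll T^\alpha/H$.

(ii) Move the cut to the end of the run in which it lies. This changes each of the two heights by a factor $O(H^2)$, and then Lemma~\ref{geom}(ii) applies.

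(iii) Write $\gamma=\gamma_1\gamma_2$, where $\gamma_1$ is the longest prefix of height at most $Z$. Since $h(A_j)\le6$, either $\gamma_2$ is empty or $h(\gamma_1)>Z/6$. Now use (ii).
\end{proof}

For a nonzero ideal $\fq$ of $\zz[i]$, let $\pp(\fq)$ be the projective line over $\zz[i]/\fq$, written as rows. The group $\Gamma$ acts transitively on it from the right. Two primitive rows give the same point exactly when $\fq$ divides their determinant. For a rational integer $q$, the condition $F(\xi\gamma)\equiv0\pmod q$ is well defined for $\xi\in\pp(q)$. Let $C_\gamma(q)$ be its set of solutions.

\begin{lemma}\label{circles}
Let $q$ be odd. Then $|C_\gamma(q)|=|\pp^1(\zz/q)|$. For $\gamma\ne\gamma'$ there is a nonzero integral binary quadratic form $f_{\gamma,\gamma'}$, independent of $q$ and with coefficients $O(h(\gamma)h(\gamma'))$, whose number of zeros in $\pp^1(\zz/q)$ is $|C_\gamma(q)\cap C_{\gamma'}(q)|$. Among any $n$ words there are at most $6n$ ordered pairs for which this form has discriminant zero.
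\end{lemma}

\begin{proof}
Up to sign, $I(z,w)$ is the determinant of the real $2\times2$ matrix formed by $z$ and $w$. If it vanishes modulo a prime power and $(z,w)$ is unimodular, then this matrix is a column times a row, so $(z,w)$ is a unit multiple of a row of rational integers. Hence the zeros of $I$ in $\pp(q)$ form $\pp^1(\zz/q)$, and $C_\gamma(q)=\pp^1(\zz/q)A_3^{-1}\gamma^{-1}$. We may therefore take
\[
f_{\gamma,\gamma'}(s,t)=F\big((s,t)A_3^{-1}\gamma^{-1}\gamma'\big).
\]
Over the complex numbers, $F(\xi\gamma)=0$ says that the kernel of $\xi$ lies on the circle $\gamma A_3(\rr\cup\infty)$. Consider the triangle in $D$ bounded by $\im\zeta=0$, $\im\zeta=1$ and $|\zeta-i/2|=1/2$. Its inscribed circle is $A_3(\rr\cup\infty)$, and the $A_j$ map it onto the three triangles that remain. So the circles attached to distinct words have disjoint interiors. The real zeros of $f_{\gamma,\gamma'}$ are the common points of two such circles. Thus the form is nonzero, and it is definite unless the circles are tangent. The graph of tangencies is planar, which gives the last assertion.
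\end{proof}

\section{Distribution of Spinors Modulo an Integer}

Let $\vartheta\in[0,7/32]$ be a number with the following property: for every congruence subgroup $\Gamma'$ of $\Gamma$, the spectrum of the Laplacian on functions of mean zero in $L^2(\Gamma'\backslash\hh^3)$ lies in $[1-\vartheta^2,\infty)$. By Blomer and Brumley \cite{BB} one may take $\vartheta=7/32$. Selberg's conjecture over $\qq(i)$ asserts that one may take $\vartheta=0$. It is essential below that $\alpha>1+7/32$. Put
\[
\sigma=1+\frac{2-\alpha}{2(\alpha-1-\vartheta)},\qquad \kappa=\frac{\alpha-1-\vartheta}2>0 .
\]
Fix $x\in X$. For a given modulus $\fq$ and $\xi\in\pp(\fq)$, let
\[
\nu_Z(\xi)=\#\{\gamma\in\sG(Z): x\gamma=\xi\text{ in }\pp(\fq)\}.
\]

\begin{theorem}\label{flat}
Fix $\delta>0$, and let the modulus be a rational integer $r\ge2$. If $Z\ge r^\sigma$, then
\[
\|\nu_Z\|^2\lesssim Z^{2\alpha}r^{-2+\delta}.
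\]
The implied power of $H$ depends only on $\delta$.
\end{theorem}

The set $\pp(r)$ has $r^{2+o(1)}$ points, so this is nearly the norm of a uniform distribution of $Z^\alpha$ points. The proof uses two lemmas.

\begin{lemma}\label{girth}
If $\fq$ has a generator of absolute value $Q$, then $\max\nu_Z\lesssim1+(Z/Q)^\alpha$.
\end{lemma}

\begin{proof}
We may assume $Q$ is large. For a small constant $c$ and distinct $\gamma,\gamma'\in\sG(cQ)$, Lemma~\ref{geom} gives $0<|\det(x\gamma,x\gamma')|<Q$. Hence $\nu_{cQ}\le1$. If $Z>cQ$, write $\sG(Z)\subset\sG(cQ)\sG(L')$ with $L'\lesssim Z/Q$. Given $\xi$ and the second factor, there is at most one first factor.
\end{proof}

\begin{lemma}\label{spectral}
For $M\ge2$ there is a function $\omega_M\ge0$ on $\Gamma$ such that $\omega_M(g)\ge1$ for $h(g)\le M$, $\sum_g\omega_M(g)\ll M^2$, and
\[
\Big\|\sum_{g\in\Gamma}\omega_M(g)\rho(g)\Big\|_{\rm op}\ll M^{1+\vartheta}\log M .
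\]
This holds uniformly for unitary representations $\rho$ of congruence quotients of $\Gamma/\{\pm I\}$ that have no nonzero invariant vector.
\end{lemma}

\begin{proof}
We work in $\Gamma/\{\pm I\}$. Fix a small ball $B\subset\hh^3$ whose translates are disjoint. If $o$ is the point fixed by $SU(2)$, then $h(g)=2\cosh\dist(o,go)$. So there is $\ell=\log M+O(1)$ with $\dist(P,gP')\le\ell$ whenever $P,P'\in B$ and $h(g)\le M$. Let $k(P,P')$ be the indicator of $\dist(P,P')\le\ell$, and put
\[
\omega_M(g)=\vol(B)^{-2}\int_B\int_Bk(P,gP')\,dP\,dP' .
\]
A ball of radius $\ell$ has volume $O(M^2)$, so the first two assertions hold.

For a vector $v$, let $f_v$ equal $\rho(g)v$ on $gB$ and vanish outside the translates of $B$. Let $K$ be the integral operator with kernel $k$. Integrating over $\Gamma\backslash\hh^3$ gives
\[
\langle f_v,f_v\rangle=\vol(B)|v|^2,\qquad \langle Kf_v,f_{v'}\rangle=\vol(B)^2\sum_g\omega_M(g)\langle\rho(g)v,v'\rangle .
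\]
The coordinates of $f_v$ are functions on a congruence quotient of $\hh^3$. They have mean zero because $\rho$ has no invariant vector. At the point $1-s^2$ of the spectrum, $K$ acts by the scalar $4\pi\int_0^\ell s^{-1}\sinh(st)\sinh t\,dt$. This is $O(\ell e^{(1+\vartheta)\ell})$ for $s\in[0,\vartheta]\cup i\rr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Put $\Delta(Z)=r^2Z^{-2\alpha}\|\nu_Z\|^2$. By Lemma~\ref{regular}(iii),
\begin{equation}\label{conv}
\nu_{ZL}(\xi)\le\sum_{\gamma\in\sG(L')}\nu_Z(\xi\gamma^{-1}),\qquad L'\lesssim L .
\end{equation}
The triangle inequality gives $\Delta(ZL)\lesssim\Delta(Z)$. We claim that also
\begin{equation}\label{step}
\Delta(ZL)\lesssim L^{4-2\alpha}+L^{2+2\vartheta-2\alpha}\Delta(Z).
\end{equation}

Let $\psi(g)=\sum_\xi\nu_Z(\xi)\nu_Z(\xi g)\ge0$. By \eqref{conv},
\begin{equation}\label{pairs}
\|\nu_{ZL}\|^2\le\sum_{\gamma,\gamma'\in\sG(L')}\psi(\gamma\gamma'^{-1}).
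\end{equation}
Write $\gamma=us$ and $\gamma'=u's$, where $s$ is the longest common suffix. Then $\gamma\gamma'^{-1}=uu'^{-1}$.

Each $g\in\Gamma$ arises from $\lesssim1$ pairs $(u,u')$. To see this, note that $g$ and either word determine the other, so we may assume both words are nonempty. Let $u=u_0A_j$, and let $u'$ end in $A_k$, where $k\ne j$. The point $u'^{-1}(-1)$ is interior to $D_k^-$, so it is outside $D_j^-$. Its image under $A_j$ is therefore interior to $D$, and $g(-1)$ is interior to $u_0D$. The discs $u_0D$ for words $u_0$ of a given length have disjoint interiors. So there are at most three choices of $u$ of each length, and by Lemma~\ref{geom}(iv) the length is $O(H\log T)$.

Now restrict \eqref{pairs} to the pairs with $U/2<\max(h(u),h(u'))\le U$, where $2\le U\lesssim L$. For these, $h(uu'^{-1})\le U^2$. By Lemma~\ref{regular}(ii) and \eqref{growth}, there are $\lesssim(L/U)^\alpha$ choices of $s$. So these pairs contribute
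\[
\lesssim(L/U)^\alpha\sum_{g\in\Gamma}\omega_{U^2}(g)\psi(g)
\lesssim(L/U)^\alpha\big(U^4Z^{2\alpha}r^{-2}+U^{2+2\vartheta}\|\nu_Z\|^2\big).
\]
In the last step we split $\nu_Z$ into its mean and a function of mean zero. We used $|\pp(r)|\ge r^2$ for the first part and Lemma~\ref{spectral} for the second. Both terms increase with $U$, so summing over dyadic $U$ proves \eqref{step}.

Let $\lambda=(2-\alpha)/(1-\vartheta)$, which is less than $1$. If $\Delta(Z)\lesssim r^A$, then \eqref{step} with $L=r^{A/(2-2\vartheta)}$ gives $\Delta(ZL)\lesssim r^{\lambda A}$. Lemma~\ref{girth} gives the starting value $\Delta(r)\lesssim r^{2-\alpha}$. After $J$ steps we have $\Delta(r^{\sigma_J})\lesssim r^{(2-\alpha)\lambda^J}$, where
\[
\sigma_J=1+\frac{2-\alpha}{2-2\vartheta}\sum_{j=0}^{J-1}\lambda^j<\sigma .
\]
Choose $J$ with $\lambda^J\le\delta$, and use $\Delta(Z)\lesssim\Delta(r^{\sigma_J})$.
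\end{proof}

Theorem~\ref{flat} is only an upper bound. Cancellation will come from the next lemma. For a squarefree ideal $\fq$ we have $\pp(\fq)=\prod_{\fp|\fq}\pp(\fp)$. Let $V_\fq$ be the tensor product of the spaces of functions of mean zero on the factors. The group $\Gamma$ maps onto $\prod_{\fp|\fq}SL(2,\zz[i]/\fp)$, and each factor is doubly transitive on its projective line. Hence $(\rho(g)f)(\xi)=f(\xi g)$ defines an irreducible representation of $\Gamma$ on $V_\fq$, of dimension $N\fq$.

\begin{lemma}\label{mix}
Let $2\le M\le N\fq$ and $|b(\gamma)|\le1$. Then on $V_\fq$,
\[
\Big\|\sum_{\gamma\in\sG(M)}b(\gamma)\rho(\gamma)\Big\|_{\rm op}\lesssim M^{\alpha-\kappa}.
\]
\end{lemma}

\begin{proof}
For unit vectors $f,f'$, Cauchy's inequality gives
\[
\Big|\sum_\gamma b(\gamma)\langle\rho(\gamma)f,f'\rangle\Big|^2\ll M^\alpha\sum_{g\in\Gamma}\omega_M(g)|\langle\rho(g)f,f'\rangle|^2 .
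\]
The function $|\langle\rho(g)f,f'\rangle|^2$ is a matrix coefficient of $\rho\otimes\bar\rho$. By Schur's lemma its invariant part is $1/N\fq$, and Lemma~\ref{spectral} applies to the rest. So the right side is $\lesssim M^\alpha(M^2/N\fq+M^{1+\vartheta})\ll M^{2\alpha-2\kappa}$.
\end{proof}

\section{Curvatures and Their Sums: Level of Distribution}

Let $\sB_1(T)$ be the list of curvatures $n$ in $\sP$ with $0<n\le T$ and $(n,6)=1$. Let $\sB_2(T)$ be the list of sums of tangent curvatures that satisfy the same conditions. Write $N_k(T)$ for the number of terms of $\sB_k(T)$, and $N_k(T;q)$ for the number divisible by $q$. Define multiplicative functions on squarefree integers by $\beta_k(2)=\beta_k(3)=0$ and, for $p\ge5$,
\[
\begin{array}{c|cc}
 & p\equiv1\pmod4 & p\equiv3\pmod4\\ \hline
\beta_1(p) & 1/(p+1) & (p+1)/(p^2+1)\\
\beta_2(p) & (2p+1)/(p+1)^2 & 1/(p^2+1)
\end{array}
\]
These are the proportions of points $(z,w)\in\pp(p)$ with $I(z,w)\equiv0$ and with $|z|^2\equiv0$, respectively. By Mertens' theorem for progressions modulo $4$,
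\begin{equation}\label{linear}
\sum_{p\le t}\beta_k(p)\log p=\log t+O(1).
\end{equation}

\begin{theorem}\label{level}
Let $k=1$ or $2$ and $0<\theta<\theta_k$, with $\theta_k$ as in \eqref{levels}. Then $N_k(T)\asymp T^\alpha$, and there is $c>0$ such that
\[
\sum_{q\le T^\theta}\mu^2(q)\,\big|N_k(T;q)-\beta_k(q)N_k(T)\big|\ll T^{\alpha-c}.
\]
\end{theorem}

We first treat very small moduli, where the result is essentially known.

\begin{lemma}\label{small}
There are positive constants $c_1,c_2,C_0,\eta_0$ such that for squarefree $q$,
\[
N_k(T;q)=c_k\beta_k(q)T^\alpha+O(q^{C_0}T^{\alpha-\eta_0}).
\]
\end{lemma}

\begin{proof}
We may assume $(q,6)=1$. Let $\sA=\langle S_1,S_2,S_3,S_4\rangle$ be the Apollonian group of \cite{GLMWY}, let $\sA^+$ be its torsion-free subgroup of even words, and let $\bv$ be the root quadruple. Each nontrivial $g\in\sA$ introduces one circle and three tangencies. With finitely many exceptions, the new curvature is the unique largest entry of $g\bv$ \cite[Theorem 3.3 and its proof]{GLMWY}. The stabilizers of $\bv$ and $S_1\bv$ in $\sA^+$ are finite, hence trivial.

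We must therefore count the points $v$ of each of the orbits $\sA^+\bv$ and $\sA^+S_1\bv$ in the sector of the Descartes cone where a given coordinate $v_j$ is largest. The size condition is $v_j\le T$ or $v_j+v_l\le T$. Apart from finitely many points, it is given on the sector by the norm $\|v\|_\infty$ or $\max(|v_j+v_l|,\frac12\|v\|_\infty)$.

The sector theorem of Lee and Oh \cite[\S1.5]{LO} applies to any norm and to any sector whose boundary has $t$-neighbourhoods of Patterson--Sullivan measure $O(t^e)$ for some $e>0$. For a congruence subgroup of squarefree level, it states that each coset contributes $\Xi T^\alpha$ divided by the index, with an error $O(T^{\alpha-\eta_0})$ uniform in the level. The constant $\Xi$ is positive if the interior of the sector meets the limit set. Our sectors are bounded by arcs of circles. All cusps have rank $1<\alpha$, so a ball of radius $t$ has measure $O(t^\alpha)$ \cite{Su}, and we may take $e=\alpha-1$. The limit set is symmetric under permutation of coordinates and does not lie on finitely many circles, so $\Xi>0$.

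It remains to find the orbits modulo $6q$. The group $\sA^+$ is generated by the unipotent matrices $S_jS_l$. For $p\mid q$, their $(12q/p)$-th powers are trivial modulo $6q/p$ and generate the same group modulo $p$. So an orbit modulo $6q$ is the product of the orbits modulo $6$ and modulo the primes of $q$. For $p\ge5$, Fuchs \cite{Fu} proved that the spin cover of $\sA^+$ maps onto $SL(2,\zz[i]/p)$. Hence the orbit modulo $p$ is the set of all nonzero points of the cone. By \eqref{spin} this set covers $\pp(p)$ with fibres of equal size, which gives the densities $\beta_k(q)$.

Finally, by \cite[Theorem 6.1]{GLMWY} the packing has a quadruple congruent modulo $12$ to a permutation of $(0,0,1,1)$, $(0,0,5,5)$, $(6,6,7,7)$ or $(6,6,11,11)$. So some $v_j$ and $v_j+v_l$ are prime to $6$, and $c_1,c_2>0$.
\end{proof}

For the rest of this section we drop the index $k$, and $r$ denotes a squarefree integer prime to $6$. Put
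\[
\phi_r(n)=\prod_{p|r}\big(1_{p|n}-\beta(p)\big),\qquad E_r=\sum_{n\in\sB(T)}\phi_r(n).
\]
Let $n(\gamma)$ denote one of the finitely many functions in Theorem~\ref{param}: it is $F(x\gamma)$ if $k=1$, and $|x\gamma y|^2$ if $k=2$.

\begin{lemma}\label{trilinear}
Let $Z_1,Z_2,Z_3$ be fixed positive powers of $T$ with product $T$, and let $\epsilon$ be sufficiently small. There are $c>0$ and $Z_3'\lesssim Z_3$ such that, for any set $\sR$ of moduli $r\le T$,
\[
\sum_{r\in\sR}|E_r|\ll T^{\alpha-c}+H^{O(1)}\sup\sum_{r\in\sR}|B_r|,
\]
where
\[
B_r=\sum_{\gamma_1\in\sG(6Z_1)}\ \sum_{\gamma_2\in\sG(6Z_2)}\ \sum_{\gamma_3\in\sG(Z_3')}b_1(\gamma_1)b_2(\gamma_2)b_3(\gamma_3)\,\phi_r\big(n(\gamma_1\gamma_2\gamma_3)\big).
\]
The supremum is over the functions $n$ and over coefficients $|b_j|\le1$ that do not depend on $r$.
\end{lemma}

\begin{proof}
For $1\le n\le2T$ we have $\sum_{r\le T}|\phi_r(n)|\le\tau(n)\prod_{p\le T}(1+\beta(p))=T^{o(1)}$. We may therefore change the weights of $O(T^{\alpha-c'})$ terms by bounded amounts, for any fixed $c'>0$.

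We use this three times. First we replace the condition $n\le T$ by a weight $W(n/T)$. Here $W$ is smooth, equals $1$ on $(-\infty,1]$, vanishes on $[1+1/H,\infty)$, and has $W^{(j)}\ll H^j$; Lemma~\ref{small} bounds the number of terms affected. Next we discard the irregular words, by Lemma~\ref{regular}(i). Finally we discard the words of height $O(Z_1Z_2)$ for which the following factorization does not exist.

Write $\gamma=\gamma_1\gamma_2\gamma_3$, where $\gamma_1$ is the shortest prefix of height at least $Z_1$, and $\gamma_2$ is the shortest prefix of the remaining word of height at least $Z_2$. These are separate conditions on $\gamma_1$ and $\gamma_2$, and the factorization is unique. We have $h(\gamma_1)\le6Z_1$ and $h(\gamma_2)\le6Z_2$. In the terms that survive, $h(\gamma_3)\lesssim Z_3$ by Lemma~\ref{regular}(ii).

Sort each factor by its first run, its last run and its residue modulo $6$. This makes $O(H^6)$ classes of triples. For small $\epsilon$, a regular $\gamma_2$ has more than one run. So for regular factors, the class determines whether the product is regular and whether $(n,6)=1$.

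Only $W$ now links the variables. Since $n$ is a real quadratic form in the matrix entries, $W(n/T)$ is a smooth function of the point $(\gamma_j/\sqrt{Z_j})_{j=1}^3$, which lies in a ball of radius $H^{O(1)}$ in $\rr^{24}$. After multiplication by a smooth cutoff equal to $1$ on that ball, its Fourier transform has $L^1$ norm $H^{O(1)}$. Fourier inversion separates the variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
Only $q$ prime to $6$ contribute, and for these $N(T;q)=\sum_{r|q}\beta(q/r)E_r$, with $E_1=N(T)$. Since $\sum_{q\le T}\mu^2(q)\beta(q)\ll\log T$, it suffices to save a power of $T$ in $\sum_{1<r\le T^\theta}|E_r|$.

For $r>1$, the main terms of Lemma~\ref{small} cancel in $E_r=\sum_{q|r}\mu(r/q)\beta(r/q)N(T;q)$. This disposes of $r\le T^\eta$ for any sufficiently small fixed $\eta>0$. Let $\sR$ be the set of $r$ with $T^\eta<r\le T^\theta$. We apply Lemma~\ref{trilinear} with $Z_2=T^{\eta/2}$. If $N\fq>T^\eta$ and $f\in V_\fq$, then Cauchy's inequality and Lemma~\ref{mix} give
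\begin{equation}\label{key}
\Big|\sum_{\gamma_1,\gamma_2}b_1(\gamma_1)b_2(\gamma_2)f(x\gamma_1\gamma_2)\Big|\lesssim\|\nu_{6Z_1}\|\,Z_2^{\alpha-\kappa}\,\|f\| ,
\end{equation}
where $\nu$ is taken modulo $\fq$.

\medskip\noindent{\bf Case 1: curvatures.} Take $Z_1=T^{\sigma\theta}$. Since $1/\theta_1=\sigma+1/\alpha$, we have $Z_3^\alpha\ge T^\theta$ if $\eta$ is small.

The function $1_{C_\gamma(p)}-\beta(p)$ lies in $V_{(p)}$. For $p\equiv3\pmod4$ this says only that it has mean zero. For $p\equiv1\pmod4$, the set $C_\gamma(p)$ is the graph of a bijection between $\pp(\fp)$ and $\pp(\bar\fp)$, so the function has mean zero in each variable. It follows that $f_r(\xi)=\sum_{\gamma_3}b_3(\gamma_3)\phi_r(F(\xi\gamma_3))$ is the orthogonal projection of $\sum_{\gamma_3}b_3(\gamma_3)1_{C_{\gamma_3}(r)}$ onto $V_{(r)}$. Therefore
\[
\|f_r\|^2\le\sum_{\gamma,\gamma'\in\sG(Z_3')}|C_\gamma(r)\cap C_{\gamma'}(r)| .
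\]
By Lemma~\ref{circles}, a diagonal term is at most $r\tau(r)$. A binary quadratic form that is nonzero modulo $p$ has at most two projective zeros. So any other term is at most $\tau(r)\gcd(r,e)$, where $e\ge1$ is the greatest common divisor of the coefficients of $f_{\gamma,\gamma'}$. As $\sum_{r\le T}\gcd(r,e)/r\ll\tau(e)\log T$, we obtain
\[
\sum_{r\in\sR}\frac{\|f_r\|^2}r\lesssim T^\theta Z_3^\alpha+Z_3^{2\alpha}\ll Z_3^{2\alpha},\qquad\text{and so}\qquad\sum_{r\in\sR}\frac{\|f_r\|}r\lesssim Z_3^\alpha .
\]
Theorem~\ref{flat} with $\delta=\kappa\eta/2$ gives $\|\nu_{6Z_1}\|\lesssim Z_1^\alpha T^{\kappa\eta/4}/r$. Now \eqref{key} yields
\begin{equation}\label{final}
\sum_{r\in\sR}|B_r|\lesssim T^{\alpha-\kappa\eta/4}.
\end{equation}

\medskip\noindent{\bf Case 2: sums.} Take $Z_1=Z_3=T^{1/2-\eta/4}$. If $\eta$ is small, then $Z_1^\alpha\ge T^\theta$. For $\zeta\in\zz[i]$ put
\[
\chi_\fp(\zeta)=1_{\fp|\zeta}-\frac1{N\fp+1},\qquad\chi_\fq=\prod_{\fp|\fq}\chi_\fp .
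\]
If $p$ is inert, then $\phi_p(|\zeta|^2)=\chi_{(p)}(\zeta)$. If $p=\fp\bar\fp$, then
\[
\phi_p(|\zeta|^2)=\frac p{p+1}\big(\chi_\fp(\zeta)+\chi_{\bar\fp}(\zeta)\big)-\chi_\fp(\zeta)\chi_{\bar\fp}(\zeta).
\]
So $\phi_r(|\zeta|^2)$ is a linear combination, with coefficients of absolute value at most $1$, of the $\chi_\fq(\zeta)$ with $\fq$ squarefree and $\fq\cap\zz=r\zz$. As $r$ runs over $\sR$, we meet $\lesssim T^\theta$ ideals $\fq$, each of norm greater than $T^\eta$.

The condition $\fq\mid\xi\gamma_3y$ defines one point of $\pp(\fq)$, and $\xi\mapsto\chi_\fq(\xi\gamma_3y)$ is the projection of its indicator onto $V_\fq$. Hence $f_\fq(\xi)=\sum_{\gamma_3}b_3(\gamma_3)\chi_\fq(\xi\gamma_3y)$ satisfies
\[
\|f_\fq\|^2\le\#\{\gamma,\gamma'\in\sG(Z_3'):\fq\mid\det(\gamma y,\gamma'y)\}.
\]
For $\gamma\ne\gamma'$ the determinant is nonzero by Lemma~\ref{geom}(iii), so it has $\lesssim1$ ideal divisors. Summing over our ideals gives
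\[
\sum_\fq\|f_\fq\|^2\lesssim T^\theta Z_3^\alpha+Z_3^{2\alpha}\ll Z_3^{2\alpha}.
\]
The same argument with rows gives $\sum_\fq\|\nu_{6Z_1}\|^2\lesssim Z_1^{2\alpha}$. Summing \eqref{key} over $\fq$ by Cauchy's inequality, we find $\sum_r|B_r|\lesssim T^\alpha Z_2^{-\kappa}$. So \eqref{final} holds in this case too.

\medskip
In both cases $\eta$ and $\delta$ were fixed before $\epsilon$. We now take $\epsilon$ so small that all the powers of $H$ together are at most $T^{\kappa\eta/8}$. Lemma~\ref{trilinear} completes the proof.
\end{proof}

\section{Curvatures and Their Sums: Almost Primes}

In this section prime factors are counted with multiplicity.

\begin{theorem}\label{main}
Let $\sP$ be a bounded primitive integral Apollonian packing, and let $T$ be large.

{\rm(i)} There are $\gg T^\alpha/\log T$ circles in $\sP$ whose curvature is at most $T$ and has at most six prime factors.

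{\rm(ii)} If Selberg's eigenvalue conjecture holds for the congruence subgroups of $SL(2,\zz[i])$, then {\rm(i)} holds with three in place of six.

{\rm(iii)} There are $\gg T^\alpha/\log T$ pairs of tangent circles in $\sP$ whose curvatures have a sum that is at most $T$ and is a prime or a product of two primes.
\end{theorem}

We use the weighted linear sieve of Greaves \cite[Chapter 5]{Gr}; see also \cite{HR}. In our setting it reads as follows. Consider a list of $N\asymp T^\alpha$ positive integers not exceeding $T$, of which $N_q$ are divisible by $q$. Let $\beta$ be multiplicative, with $0\le\beta(p)\le\frac12$, and let it satisfy \eqref{linear}. Suppose that for some $c>0$ and every $v>0$,
\[
\sum_{q\le T^\theta}\mu^2(q)|N_q-\beta(q)N|\ll N^{1-c},\qquad\sum_{T^v<p\le T^\theta}N_{p^2}\ll\frac N{\log^2N}.
\]
If $1/\theta<\Lambda_R$, then $\gg N/\log N$ terms have at most $R$ prime factors. One may take
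\begin{equation}\label{greaves}
\Lambda_2=1.955,\qquad\Lambda_3=2.925,\qquad\Lambda_6=5.875 .
\end{equation}
Theorem~\ref{level} supplies the first hypothesis, and the next lemma supplies the second.

\begin{lemma}\label{squares}
For every $v>0$ there is $c>0$ such that
\[
\sum_{T^v<p\le T^{0.35}}N_1(T;p^2)+\sum_{p>T^v}N_2(T;p^2)\ll T^{\alpha-c}.
\]
\end{lemma}

\begin{proof}
Take $\epsilon$ small in terms of $v$. By Lemma~\ref{regular}(i), irregular words contribute $O(T^\alpha H^{-1}\log T)$, so we consider only regular words.

If $p^2$ divides $|x\gamma y|^2\le T$, then $x\gamma y$ is divisible by $(p)$ or by the square of a prime ideal of norm $p$. Each of these ideals has a generator of absolute value $p$, and divisibility fixes the class of $x\gamma$ on the corresponding projective line. By Lemma~\ref{girth}, the second sum is $\lesssim\sum_{p>T^v}(T/p)^\alpha\ll T^{\alpha-v(\alpha-1)}$.

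For the first sum, consider $P<p\le2P$ with $T^v\le P\le T^{0.35}$. Put $L=P^{9/10}$. The words in question lie in $\sG(Z)\sG(L')$, where $Z\asymp T/L$ and $L'\lesssim L$. Let $n_p$ count the pairs $(\gamma_1,\gamma_2)\in\sG(Z)\times\sG(L')$ with $x\gamma_1\in C_{\gamma_2}(p^2)$. Cauchy's inequality in $\gamma_1$ gives
\[
n_p^2\ll Z^\alpha\big(n_p+J_p\max\nu_Z\big),\qquad J_p=\sum_{\gamma\ne\gamma'\in\sG(L')}|C_\gamma(p^2)\cap C_{\gamma'}(p^2)| ,
\]
where $\nu_Z$ is taken modulo $p^2$. Since $Z\gg P^{1.9}$, Lemma~\ref{girth} gives $\max\nu_Z\lesssim Z^\alpha P^{-12/5}$. Thus
\begin{equation}\label{np}
n_p\lesssim Z^\alpha\big(1+P^{-6/5}J_p^{1/2}\big).
\end{equation}

The coefficients of $f_{\gamma,\gamma'}$ are $\lesssim P^{9/5}$, hence less than $P^2$ in absolute value. So the form is nonzero modulo $p^2$, and has at most $2p$ zeros in $\pp^1(\zz/p^2)$. If $p$ does not divide its discriminant, it has at most two, by Hensel's lemma. A nonzero discriminant has $\lesssim1$ prime factors, and by Lemma~\ref{circles} the discriminant vanishes for $\lesssim L^\alpha$ pairs. Therefore
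\[
\sum_{P<p\le2P}J_p\lesssim PL^{2\alpha}+P^2L^\alpha\ll PL^{2\alpha}.
\]
Summing \eqref{np} by Cauchy's inequality gives
\[
\sum_{P<p\le2P}n_p\lesssim T^\alpha\big(P^{1-9\alpha/10}+P^{-1/5}\big)\ll T^\alpha P^{-1/6}.
\]
A sum over dyadic $P$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{levels}, we have $1/\theta_1=5.759\ldots$ when $\vartheta=7/32$, and $1/\theta_1=2.901\ldots$ when $\vartheta=0$. Also $1/\theta_2=1.531\ldots$. By \eqref{greaves} these numbers are less than $\Lambda_6$, $\Lambda_3$ and $\Lambda_2$, respectively. For both values of $\vartheta$ we have $\theta_1<0.35$. So Theorem~\ref{level} and Lemma~\ref{squares} allow us to apply the sieve to $\sB_k(T)$ with $\theta$ slightly less than $\theta_k$. In (iii), the sum $1$ occurs only finitely often and may be discarded.
\end{proof}

\paragraph{Remark.} The two lists behave differently because they have different families of moduli. Divisibility of a sum is governed by Gaussian ideals. There are about as many ideals of a given size as there are points on the projective line modulo one of them, so counting divisors loses nothing. Divisibility of a curvature is governed by rational moduli. There are only about $r$ of these near $r$, while $\pp(r)$ has about $r^2$ points. Theorem~\ref{flat} makes up the difference, at the cost of a longer word.

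\section{Open Questions}

(1) Are there $\gg T^\alpha/\log T$ prime curvatures, or prime sums, up to $T$? Even a lower bound $T^{\alpha-o(1)}$ is beyond the method used here. For sums, the sieve now needs an input that distinguishes one prime factor from two.

(2) Does Theorem~\ref{flat} hold as soon as $Z^\alpha\ge r^2$, at least on average over $r$? The proof of Theorem~\ref{level} would then give every level below $\alpha/3$ for curvatures, and Theorem~\ref{main}(ii) would be unconditional.

(3) Can the level for sums be raised above the square root of the number of terms?

(4) Does every sufficiently large integer occur as a curvature, unless it is excluded by a congruence or by one of the reciprocity obstructions of \cite{HKRS}? This is the corrected form of the Strong Density Conjecture of \cite{GLMWY}, and the results above do not decide it.

\end{document}
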